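\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\title{An Elementary Cut-matching Proof for\\ Generalized Hypergraph Ratio Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ratio cut objectives measure how well a set of nodes is separated from the rest
of a hypergraph. Veldt showed that $O(\log^2 n)$ rounds of a cut-matching game
approximate them within $O(\log n)$, for all positive node weights and all
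submodular cardinality-based cut functions. We give a short proof of this theorem
that includes the full analysis of the cut player. Our player applies one power
of a lazy random walk to a vector of random signs and splits the nodes at the
weighted median. A few lines based on Jensen's inequality take the place of the
Golden--Thompson inequality and the matrix multiplicative weights theorem, and
there is no matrix exponential to approximate. On the hypergraph side, symmetry
of the cut function makes flow reversal unnecessary. For polynomially bounded
weights, the algorithm solves $O(\log^2 n)$ maximum flow problems in total.
\end{abstract}

\section{Introduction}

Many datasets record interactions among groups, such as the authors of a paper or
the items in a purchase. A hypergraph stores each group as a hyperedge, and
clustering asks for a set of nodes that few hyperedges tie to the rest. A
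hyperedge can be split in many ways, and it is often useful to charge less for
removing one node than for an even split~\cite{LM,VBK}. Dividing the total charge
by the weight of the lighter side gives a \emph{generalized hypergraph ratio cut}
objective. Veldt~\cite{Veldt} proved that these objectives can be approximated
within $O(\log n)$ by a cut-matching game that runs for $O(\log^2 n)$ rounds and
relies on maximum flows.

\paragraph{Previous proofs and what they require.}
Veldt's proof has two parts. The first turns a flow in a directed graph into a
matching that is embedded in the hypergraph, and it reverses flow paths through
the hyperedge gadgets to do so. The second is a heat-kernel cut player for
weighted nodes, which is quoted from~\cite{OATT} and carries most of the
difficulty. Other proofs of $O(\log n)$ guarantees use the regret bound for matrix
multiplicative weights (MMW)~\cite{AK,LTW} or a theorem on separated sets of
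vectors~\cite{COT}. The shortest treatment we know of is Lau's textbook analysis
for unweighted graphs, as recounted in~\cite{SJ}. It combines a median split with
the MMW regret bound, whose usual proof needs the Golden--Thompson inequality. It
then takes a further approximation step to make the matrix exponential fast.

\paragraph{The present work: a short proof from scalar inequalities.}
We prove Veldt's theorem in full (Theorem~\ref{thm:main}), with general node
weights, high success probability, and the same runtime bounds. Apart from the
spectral theorem and basic facts about flows, the approximation guarantee needs
only the inequalities of Jensen, Markov, and Hoeffding. Table~\ref{tab:comp}
compares the ingredients. The simplifications are as follows.
\begin{itemize}
\item In a $k$-round game we replace the heat kernel $e^{-H}$ by $(I-H/k)^k$. The
algorithm applies this matrix exactly, so the matrix that we analyze is the one
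that is used.
\item We bound the drop in potential one eigenvector at a time, in the eigenbasis
of the \emph{updated} matrix (Lemma~\ref{lem:trace}). This is the main point of
the paper, and it removes all noncommutative trace inequalities from the proof.
\item We charge flow paths that enter a set to the cut of its complement
(Lemma~\ref{lem:flow}). No path is reversed, and the flow argument never looks
inside a gadget.
\item We carry the flow parameter from one round to the next. Each maximum flow
then either finishes a round or halves the best objective value found so far.
\end{itemize}

\begin{table}[t]
\centering\small
\caption{Cut-matching proofs of an $O(\log n)$ approximation.}
\label{tab:comp}
\begin{tabular}{lll}
\toprule
Proof & Setting & Cut player analysis rests on\\
\midrule
Veldt~\cite{Veldt} & Cardinality-based hypergraphs & Heat-kernel theorem of~\cite{OATT}\\
Chen et al.~\cite{COT} & Polymatroidal hypergraphs & Separated-sets theorem\\
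Lau et al.~\cite{LTW} & Directed graphs & MMW regret bound\\
Lau (see~\cite{SJ}) & Unweighted graphs & MMW regret bound, fast exponential\\
\textbf{This paper} & Cardinality-based hypergraphs & Jensen and Hoeffding\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries and Related Work}

Let $V$ be a set of $n\ge2$ nodes with weights $\pi\colon V\to\mathbb{R}_{>0}$.
Write $\pi(S)=\sum_{v\in S}\pi(v)$ and $\bar S=V\setminus S$. In an undirected
weighted graph $M$, $\cut_M(S)$ is the weight of the edges between $S$ and
$\bar S$, and the Laplacian $L_M$ is given by
$x^\top L_Mx=\sum_{\{u,v\}}M(u,v)(x_u-x_v)^2$. In a directed graph $G$,
$\cut_G(W)$ is the weight of the arcs leaving $W$. We write $\|\cdot\|_F$ for the
Frobenius norm, and $A\preceq B$ when $B-A$ is positive semidefinite.

\subsection{Flows and random signs}
We use the max-flow min-cut theorem and flow decomposition: an $s$-$t$ flow on $m$
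arcs is a sum of at most $m$ flows along $s$-$t$ paths and cycles~\cite{AMO}. We
also use Hoeffding's inequality~\cite{Hoe}: for $a\in\mathbb{R}^n$, $\tau>0$, and
uniform $g\in\{\pm1\}^n$,
\begin{equation}\label{eq:hoeffding}
\Pr\big[(a^\top g)^2>\tau\|a\|^2\big]\le 2e^{-\tau/2}.
\end{equation}

\subsection{Generalized hypergraph cuts and expansion}
Let $\cH=(V,\cE)$ be a hypergraph of size $\mu=\sum_{e\in\cE}|e|$. Each hyperedge
has a nonnegative submodular \emph{splitting function} $w_e$ on the subsets of $e$,
with $w_e(\emptyset)=0$ and $w_e(T)=w_e(e\setminus T)$. We assume that $w_e(T)$
depends only on $j=|T|$, and we write it as $w_e(j)$. The cut function is
\[
\cut_\cH(S)=\sum_{e\in\cE}w_e(|S\cap e|)=\cut_\cH(\bar S).
\]
\begin{problem}[hypergraph $\pi$-expansion]
Find a nonempty set $S\subsetneq V$ that minimizes
\[
\phi(S)=\frac{\cut_\cH(S)}{\min\{\pi(S),\pi(\bar S)\}}.
\]
We denote the minimum by $\phi^*$.
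\end{problem}

Submodularity, applied to two $j$-sets that share $j-1$ nodes, gives
$2w_e(j)\ge w_e(j-1)+w_e(j+1)$. So $w_e$ is concave, and by symmetry it is
nondecreasing for $j\le|e|/2$. In particular it is either identically zero or
positive for all $0<j<|e|$. Delete the hyperedges of the first kind. If the result
is disconnected, any component is an optimal solution, so we assume that $\cH$ is
connected. Scale the node weights and nonzero penalties to be at least $1$, and let
$U$ be the largest penalty. Every nonempty $S\subsetneq V$ then satisfies
\begin{equation}\label{eq:range}
2/\pi(V)\le\phi(S)\le U|\cE|.
\end{equation}

\subsection{Related work}
Khandekar, Rao, and Vazirani~\cite{KRV} introduced the cut-matching game and
obtained an $O(\log^2n)$ approximation for graphs. The median split and the union
bound over pairs in Lemma~\ref{lem:round} are theirs. Orecchia, Schulman, Vazirani,
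and Vishnoi~\cite{OSVV} reached $O(\log n)$ with trace potentials for the heat
kernel and for powers of a walk. Their work is the closest to ours, and our cut
player is a discrete version of their heat-kernel player. Powers of walks also
drive the players of Agassy, Dorfman, and Kaplan~\cite{ADK23,ADK25} and of
Vaughn~\cite{Vau}. Vaughn uses the same random starting vector as we do, and a
weighted median, with a different walk and potential.

Potentials of this kind are usually analyzed with the Golden--Thompson or
Lieb--Thirring inequality; see the discussion in~\cite{AL}, and see~\cite{GLWZ} for
another family of trace inequalities. Applying Jensen's inequality in an eigenbasis
is the classical way to prove Peierls' inequality~\cite{Car}. Our contribution is
the use of it in Lemma~\ref{lem:trace}, where a leftover square term pays for
passing from the new matrix back to the old one.

The gadgets in Section~\ref{sec:gadget} and the idea of sparsifying them are due to
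Veldt, Benson, and Kleinberg~\cite{VBK,BKV}. The flow network in
Section~\ref{sec:flow} is Veldt's~\cite{Veldt}, and it descends from cut
improvement algorithms~\cite{LR,AndL}, where it is customary to take the flow
parameter from the best known set. We reprove what we need from these papers.
Stronger results are known in other directions: more general cut
functions~\cite{COT}, an $O(\sqrt{\log n})$ ratio with more flows~\cite{LTW}, and
$O(\log^2n/\log\log n)$ rounds for unweighted graphs~\cite{SJ}.

\section{Hypergraph Cut Preservers}\label{sec:gadget}

To use maximum flows, we first model $\cut_\cH$ by a small directed graph. A factor
of two is all the accuracy that we need.

\begin{lemma}\label{lem:gadget}
There is a weighted directed graph $G$ on $V\cup\cA$, with
$|\cA|=O(|\cE|\log n)$ and $O(\mu\log n)$ arcs, such that
$\kappa(S)=\min_{Z\subseteq\cA}\cut_G(S\cup Z)$ satisfies
\begin{equation}\label{eq:preserve}
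\cut_\cH(S)\le\kappa(S)\le2\cut_\cH(S)\qquad\text{for all }S\subseteq V.
\end{equation}
\end{lemma}
\begin{proof}
Fix a hyperedge $e$ of size $r$, and let $h(j)=w_e(\min\{j,\lfloor r/2\rfloor\})$
for integers $j\ge0$. Then $h$ is concave and nondecreasing, $h(0)=0$, and
$w_e(j)=h(\min\{j,r-j\})$. Let $\tilde h$ interpolate $h$ linearly between the
points $0,1,2,4,8,\dots$. For $2^\ell\le j\le2^{\ell+1}$ we have
$h(j)\ge\tilde h(j)\ge h(2^\ell)\ge h(j)/2$. Since $\tilde h$ is concave and
eventually constant,
\[
2\tilde h(j)=\sum_b a_b\min\{j,b\},
\]
where $b$ ranges over the powers of two below $r$ and $a_b\ge0$ is the drop in the
slope of $2\tilde h$ at $b$.

For each $b$, add new nodes $e',e''$ to $\cA$, an arc $(e',e'')$ of weight $a_bb$,
and arcs $(v,e')$ and $(e'',v)$ of weight $a_b$ for all $v\in e$. Suppose that
$|S\cap e|=j$. Putting neither new node, both, only $e'$, or only $e''$ into $Z$
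costs $a_bj$, $a_b(r-j)$, $a_bb$, or $a_br$, respectively. The least of these is
$a_b\min\{j,r-j,b\}$. The choices for different gadgets are independent, so $e$
contributes $2\tilde h(\min\{j,r-j\})\in[w_e(j),2w_e(j)]$ to $\kappa(S)$.
\end{proof}

\section{Matchings from Hypergraph Flows}\label{sec:flow}

This section supplies the matching player. Let $R\subseteq V$ satisfy
$0<\pi(R)\le\pi(\bar R)$. An \emph{$R$-matching} is a weighted bipartite graph
between $R$ and $\bar R$ in which each $u\in R$ has degree exactly $\pi(u)$ and each
$v\in\bar R$ has degree at most $\pi(v)$.

Given $\alpha>0$, put $\eta=\pi(R)/\pi(\bar R)\le1$ and build a network
$G(R,\alpha)$ as follows. Divide the arc weights of $G$ by $\alpha$. Add a source
$s$ with an arc of capacity $\pi(u)$ to each $u\in R$, and a sink $t$ with an arc of
capacity $\eta\pi(v)$ from each $v\in\bar R$.

\begin{lemma}\label{lem:flow}
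A maximum $s$-$t$ flow in $G(R,\alpha)$ yields either a set $S$ with
$\phi(S)<\alpha$, or an $R$-matching $M$ with
\[
\cut_M(S)\le\frac4\alpha\cut_\cH(S)\qquad\text{for all }S\subseteq V.
\]
\end{lemma}
\begin{proof}
Suppose that the flow value is less than $\pi(R)$. Let $\{s\}\cup W$ be the source
side of a minimum cut, and let $S=W\cap V$. Put
$\sigma(S)=\pi(R\cap S)-\eta\pi(\bar R\cap S)$. The cut has capacity
$\cut_G(W)/\alpha+\pi(R)-\sigma(S)$, so
$\cut_\cH(S)\le\cut_G(W)<\alpha\sigma(S)$. Now $\sigma(S)\le\pi(S)$, and
$\sigma(V)=0$ gives $\sigma(S)=-\sigma(\bar S)\le\pi(\bar S)$. Hence $S$ and
$\bar S$ are nonempty and $\phi(S)<\alpha$.

Otherwise the flow saturates all arcs at $s$. Decompose it, and let $M(u,v)$ be the
flow on the paths $s\to u\to\cdots\to v\to t$. Then $M$ is an $R$-matching. Fix
$S\subseteq V$ and a set $Z$ that attains $\kappa(S)$. Every path with $u\in S$ and
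$v\in\bar S$ uses an arc of $G$ that leaves $S\cup Z$, so these paths carry at most
$\kappa(S)/\alpha$. By the same argument for $\bar S$, the paths with $u\in\bar S$
and $v\in S$ carry at most $\kappa(\bar S)/\alpha$. Add the two bounds, and use
\eqref{eq:preserve} and $\cut_\cH(\bar S)=\cut_\cH(S)$.
\end{proof}

\section{The Hypergraph Ratio Cut Algorithm}

Lemma~\ref{lem:flow} gives a useful lower bound on $\phi^*$ once the matchings
together cross every cut heavily. We now show how to choose the sets $R$ so that
they do.

\subsection{Building an expander}

Let $D=\operatorname{diag}(\pi)$, let $q$ be the unit vector with entries
$\sqrt{\pi(v)/\pi(V)}$, and let $P=I-qq^\top$. For an $R$-matching $M$, define
\[
N_M=\tfrac12D^{-1/2}L_MD^{-1/2}.
\]
The degree bounds give $0\le x^\top L_Mx\le2\sum_v\pi(v)x_v^2$. Also $N_Mq=0$, so
$0\preceq N_M\preceq P$.

The game lasts $k$ rounds. After the matchings $M_1,\dots,M_i$ have been played, set
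\begin{equation}\label{eq:walk}
A_i=P-\frac1k\sum_{j\le i}N_{M_j},
\qquad\text{so that }0\preceq A_i\preceq P\text{ and }A_iq=0.
\end{equation}
This is a lazy random walk on the union of the matchings, written in symmetric form
and with its stationary direction removed.

\paragraph{The cut player.}
In round $i$, draw a fresh uniform $g\in\{\pm1\}^V$ and compute
$x=D^{-1/2}A_{i-1}^k\,g$. Let $\theta$ be a weighted median of $x$, meaning that
$\{v:x_v<\theta\}$ and $\{v:x_v>\theta\}$ each have weight at most $\pi(V)/2$. Play
the one of these two sets on which $\pi(v)(x_v-\theta)^2$ has the larger sum. If
both are empty, play a single lightest node. We call this set $R$ the \emph{median
split} of $x$.

\medskip
We track the potential $\|A_i^k\|_F^2$. The first lemma bounds its drop in one
round.

\begin{lemma}\label{lem:trace}
Let $0\preceq B\preceq I$ and $0\preceq N\preceq I$, and let $A=B+N/k$ for an integer
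$k\ge1$. Then
\[
\|A^k\|_F^2-\|B^k\|_F^2\ge\tfrac12\tr(A^kNA^k).
\]
\end{lemma}
\begin{proof}
Let $v$ be a unit eigenvector of $B$ with eigenvalue $\lambda\in[0,1]$. Put
$y=B^kv=\lambda^kv$, $z=A^kv$, and $\delta=v^\top Nv$. Expanding $v$ in an eigenbasis
of $A\succeq0$ and applying Jensen's inequality gives
\[
v^\top z\ge(v^\top Av)^k=(\lambda+\delta/k)^k
\ge\lambda^k+\lambda^{k-1}\delta\ge\lambda^k(1+\delta).
\]
Multiplying by $\lambda^k$, we get $y^\top(z-y)\ge y^\top Ny\ge0$. Therefore
\[
\|z\|^2-\|y\|^2=2y^\top(z-y)+\|z-y\|^2
\ge y^\top Ny+(z-y)^\top N(z-y)\ge\tfrac12z^\top Nz,
\]
where the last step is convexity of $u\mapsto u^\top Nu$. Sum over an orthonormal
eigenbasis of $B$.
\end{proof}

The second lemma shows that the median split makes this drop large, whatever the
reply.

\begin{lemma}\label{lem:round}
Let $X$ be symmetric with $Xq=0$, let $g\in\{\pm1\}^V$ be uniform, and let $R$ be the
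median split of $x=D^{-1/2}Xg$. If $M$ is any $R$-matching, possibly chosen with
knowledge of $g$, then
\[
\E\tr(XN_MX)\ge\frac{\|X\|_F^2}{64\ln n}.
\]
\end{lemma}
\begin{proof}
Since $Xq=0$, we have $\sum_v\pi(v)x_v=0$. Unless $x=0$, the median $\theta$ lies
between $x_u$ and $x_v$ for all $u\in R$ and $v\in\bar R$, and so
\begin{equation}\label{eq:median}
x^\top L_Mx\ge\sum_{u\in R}\pi(u)(x_u-\theta)^2
\ge\frac12\sum_{v\in V}\pi(v)(x_v-\theta)^2
\ge\frac12\sum_{v\in V}\pi(v)x_v^2=\frac12\|Xg\|^2.
\end{equation}
If $x=0$, both ends of \eqref{eq:median} are zero.

Let $p_v^\top$ be row $v$ of $D^{-1/2}X$, so that $x_v=p_v^\top g$. Call $g$
\emph{good} if $(x_u-x_v)^2\le8\ln n\,\|p_u-p_v\|^2$ for all pairs $u,v$. By
\eqref{eq:hoeffding} and a union bound, $g$ is good with probability at least
$1-n^{-2}$. For good $g$ and every $R$-matching $M$,
\[
\tr(XN_MX)=\frac12\sum_{\{u,v\}}M(u,v)\|p_u-p_v\|^2
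\ge\frac{x^\top L_Mx}{16\ln n}\ge\frac{\|Xg\|^2}{32\ln n}.
\]
For all other $g$ the trace is nonnegative. Finally, $\E\|Xg\|^2=\|X\|_F^2$, and
$\|Xg\|^2\le n\|X\|_F^2$ always holds. So the good vectors contribute at least
$(1-1/n)\|X\|_F^2\ge\frac12\|X\|_F^2$ to $\E\|Xg\|^2$.
\end{proof}

\begin{lemma}\label{lem:game}
Let $c>0$ and $k=\lceil256(c+1)\ln^2n\rceil$. Against any matching player, with
probability at least $1-n^{-c}$,
\[
\frac1k\sum_{i=1}^k\cut_{M_i}(S)\ge\frac{\min\{\pi(S),\pi(\bar S)\}}{640\ln n}
\qquad\text{for all }S\subseteq V.
\]
\end{lemma}
\begin{proof}
Put $\varepsilon=1/(128\ln n)$ and $\Phi_i=\|A_i^k\|_F^2$, so that $\Phi_0=n-1$.
Condition on the first $i-1$ rounds. Lemma~\ref{lem:trace} with $A=A_{i-1}$ and
$B=A_i$, followed by Lemma~\ref{lem:round} with $X=A_{i-1}^k$, bounds the conditional
expectation of $\Phi_i$ by $(1-\varepsilon)\Phi_{i-1}$. Hence
$\E\Phi_k\le ne^{-\varepsilon k}$. By Markov's inequality,
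$\Phi_k\le e^{-\varepsilon k/2}$ except with probability
$ne^{-\varepsilon k/2}\le n^{-c}$.

In that event, every eigenvalue of $A_k$ is at most
$\Phi_k^{1/(2k)}\le e^{-\varepsilon/4}\le1-\varepsilon/5$. Since $A_kq=0$, it follows
from \eqref{eq:walk} that $\frac1k\sum_iN_{M_i}\succeq\frac\varepsilon5P$. Evaluate
both sides at $z=D^{1/2}\mathbf 1_S$, for which
\[
z^\top N_{M_i}z=\tfrac12\cut_{M_i}(S),\qquad
z^\top Pz=\frac{\pi(S)\pi(\bar S)}{\pi(V)}\ge\tfrac12\min\{\pi(S),\pi(\bar S)\}.
\qedhere
\]
\end{proof}

\subsection{The approximation algorithm}

Algorithm~\ref{alg:main} plays this cut player against the flows of
Lemma~\ref{lem:flow}.

\begin{algorithm}[ht]
\caption{Cut-matching for hypergraph $\pi$-expansion}
\label{alg:main}
\begin{algorithmic}[1]
\State Build $G$ by Lemma~\ref{lem:gadget}, and let $S$ consist of any one node
\For{$i=1$ to $k$}
  \State Draw $g\in\{\pm1\}^V$, and let $R$ be the median split of
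  $D^{-1/2}A_{i-1}^k\,g$
  \While{Lemma~\ref{lem:flow} with $\alpha=\phi(S)/2$ yields a set $S'$}
    \State $S\gets S'$
  \EndWhile
  \State Let $M_i$ be the $R$-matching from the last flow, and define $A_i$ by
  \eqref{eq:walk}
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\cut_\cH$ be any submodular cardinality-based cut function and $\pi$ any
positive node weight function. For $c>0$ and $k=\lceil256(c+1)\ln^2n\rceil$,
Algorithm~\ref{alg:main} returns a set $S$ with $\phi(S)\le5120\ln n\cdot\phi^*$ with
probability at least $1-n^{-c}$. It solves at most $k+\log_2(U|\cE|\pi(V))$ maximum
flow problems.
\end{theorem}
\begin{proof}
Each flow either finishes a round or at least halves $\phi(S)$, so \eqref{eq:range}
gives the bound on the number of flows. Let $S$ be the output and $S^*$ an optimal
set. The objective value never increases, so
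\begin{equation}\label{eq:alpha}
\text{each $M_i$ was obtained with some }\alpha\ge\phi(S)/2.
\end{equation}
Lemma~\ref{lem:flow} then gives $\cut_{M_i}(S^*)\le8\cut_\cH(S^*)/\phi(S)$ for every
$i$. In the event of Lemma~\ref{lem:game},
\[
\frac{\min\{\pi(S^*),\pi(V\setminus S^*)\}}{640\ln n}
\le\frac1k\sum_{i=1}^k\cut_{M_i}(S^*)\le\frac{8\cut_\cH(S^*)}{\phi(S)}.
\]
This rearranges to $\phi(S)\le5120\ln n\cdot\phi^*$.
\end{proof}

\paragraph{Veldt's original algorithm.}
The same proof covers Algorithm~3 of~\cite{Veldt}, with Lemma~\ref{lem:game}
supplying the cut player that is used there as a black box. That algorithm takes a
graph $G$ with $\kappa=\cut_\cH$, which satisfies \eqref{eq:preserve}. In round $i$ it
starts from $\alpha=2/\pi(V)$, doubles $\alpha$ until a set $S_i$ appears, and keeps
the last matching. At the end it outputs the best $S_i$. By \eqref{eq:range}, the
first flow of each round yields a matching. A set appears at the latest when
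$\kappa(R)/\alpha<\pi(R)$. The last matching has $\alpha>\phi(S_i)/2$, so
\eqref{eq:alpha} holds and the approximation guarantee follows.

\subsection{Runtime analysis}

As in~\cite{Veldt}, assume for this subsection that node weights and penalties are
polynomially bounded integers, and let $\tilde O$ hide powers of $\log\mu$. Fix the
constant $c$. Each network has $\tilde O(n+|\cE|)$ nodes and $\tilde O(\mu)$ arcs, and
its capacities become polynomially bounded integers after clearing denominators.
Building it and evaluating $\phi$ take $\tilde O(\mu)$ time. So does listing the
endpoints and values of the paths in a flow decomposition, using dynamic
trees~\cite{ST}. Each $M_i$ has $\tilde O(\mu)$ edges, so $A_i$ is a sparse matrix plus
a matrix of rank one. The cut player multiplies such a matrix by a vector $k^2$ times
in all, and sorts $k$ times.

The total cost is therefore $\tilde O(\mu)$ arithmetic operations plus $O(\log^2\mu)$
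maximum flows. The number of flows is $O(\log^2n)$ when $U$, $|\cE|$, and $\pi(V)$ are
polynomial in $n$. On a network with $n'$ nodes, $m'$ arcs, and polynomially bounded
integer capacities, a maximum flow can be found with high probability in time
$\tilde O(m'+n'^{3/2})$~\cite{vdB} or $m'^{1+o(1)}$~\cite{CKL}. These give total times
$\tilde O(\mu+(n+|\cE|)^{3/2})$ and $\mu^{1+o(1)}$, the two bounds in~\cite{Veldt}.

The only irrational numbers that arise come from the square roots in $D^{1/2}$ and $P$.
Rounding each node weight to a power of four removes them and costs a factor of at most
four in the approximation. With integral flows, the whole algorithm then runs in exact
rational arithmetic on numbers with $O(k^2\log\mu)$ bits.

\section{Discussion}

We have proved the $O(\log n)$ guarantee for generalized hypergraph ratio cuts without
quoting a cut player or a matrix trace inequality. After Section~\ref{sec:gadget}, the
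approximation argument uses only symmetry and \eqref{eq:preserve}, so it applies to
every symmetric cut function that a directed graph models in this sense. The constants
are not optimized. In particular, our proof of Lemma~\ref{lem:flow} gives up a factor of
two against Veldt's flow reversal, which remains preferable for numerical lower bounds.
It would be interesting to find an equally short proof of the
$O(\log^2n/\log\log n)$ round bound of~\cite{SJ}.

\end{document}
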